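\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathbb O}
\newcommand{\one}{\mathbf 1}
\newcommand{\NB}{\mathbf{NB}}
\newcommand{\C}{\mathbf C}
\newcommand{\e}{\mathbf e}
\newcommand{\UA}{{}_{\Z}\mathrm U^{\imath}_t}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\chr}{char}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
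\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Nil-Brauer: integrality and uniqueness]{Nil-Brauer categorifies the split iquantum group of rank one integrally and uniquely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nil-Brauer category categorifies the split iquantum group of rank one over every commutative ring, including the integers and fields of characteristic two. We also prove a converse. Over a field of characteristic different from two, every categorification of this algebra, together with its icanonical basis and bilinear form, is obtained from the nil-Brauer category by extending scalars and twisting by an involution. No generators or relations are assumed in advance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The split iquantum group of rank one is a polynomial algebra $\Q(q)[b]$. For each $t\in\{0,1\}$ it has an integral form $\UA$, which is spanned by the icanonical basis $b^{(n)}$ $(n\ge0)$ computed in \cite{BeW}. Brundan, Wang and Webster \cite{BWW2} proved that $\UA$ is the Grothendieck ring of the nil-Brauer category of \cite{BWW1}, taken over a field of characteristic different from two, and that the $b^{(n)}$ are the classes of indecomposable objects. They later categorified the quasi-split iquantum groups of symmetric type \cite{BWW3}, again excluding characteristic two whenever the diagram involution fixes a vertex. Connections with Soergel bimodules and with Brauer categories are developed in \cite{BBE,BSW}.

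This article strengthens the rank one theorem in two ways. It removes every assumption on the ground ring, and it determines all the categories for which the theorem holds.

The defining relations of the nil-Brauer category have integer coefficients. So there is a graded monoidal category $\NB_t(R)$, with generating object $B$, for any commutative ring $R$.

\begin{alphatheorem}\label{A}
The graded Karoubi envelope of $\NB_t(R)$ contains objects $P(n)$ $(n\geq0)$, defined over $\Z$, such that $P(0)=\one$ and
\[
B\star P(n)\cong
\begin{cases}
P(n+1)^{\oplus[n+1]}\oplus P(n-1)^{\oplus[n]}&\text{if }n\equiv t\pmod 2,\\
P(n+1)^{\oplus[n+1]}&\text{if }n\not\equiv t\pmod 2.
\end{cases}
\]
Every object is isomorphic to a finite sum $\bigoplus_{n,d}M_{n,d}\otimes_R q^dP(n)$, for finitely generated projective $R$-modules $M_{n,d}$ that are unique up to isomorphism.
\end{alphatheorem}

\begin{alphatheorem}\label{B}
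For every commutative ring $R$ there is a $\Z[q,q^{-1}]$-algebra isomorphism
\[
K_0(R)\otimes_\Z\UA\xrightarrow{\ \sim\ }K_0(\NB_t(R)),\qquad [M]\otimes b^{(n)}\mapsto[M\otimes_RP(n)].
\]
In particular, over $\Z$ and over every field the Grothendieck ring is $\UA$, and the indecomposable objects correspond, up to grading shift, to the icanonical basis.
\end{alphatheorem}

The analogous passage to $\Z$ for Lauda's categorification of quantum $\mathfrak{sl}_2$ was made in \cite{KLMS} by explicit diagrammatic calculation. Our argument is different. A degree bound shows that the $P(n)$ exhaust the indecomposable objects over $\Z$, so all multiplicities can be read off from \cite{BWW2} over $\Q$; see Theorem~\ref{general}.

To state the converse, we turn the conclusions of \cite[\S4.4]{BWW2} into a definition. Let $\langle\cdot,\cdot\rangle$ be the Bao--Wang bilinear form on $\UA$ followed by $q\mapsto q^{-1}$; it is written out in \eqref{form}. A \emph{categorification of $\UA$} over a field $\kk$ is a strict graded $\kk$-linear monoidal category $\C$, with objects $B^n=B^{\star n}$ $(n\ge0)$, such that:
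\begin{itemize}
\item[(C1)] $B$ is self-dual, with unit and counit of degree zero.
\item[(C2)] The graded algebra $Z=\End(\one)$ is connected, and $\Hom(B^n,B^m)$ is a free graded $Z$-module of graded rank $\langle b^m,b^n\rangle$.
\item[(C3)] There is a $\Z[q,q^{-1}]$-algebra isomorphism $K_0(\C)\cong\UA$ taking $[B]$ to $b$, under which each $b^{(n)}$ is the class of an object.
\end{itemize}

There are two ways to modify $\NB_t(\kk)$ without disturbing these axioms. One can extend scalars to a connected commutative graded $\kk$-algebra $A$. One can also twist the tensor product. Take signs $\lambda,\mu\in\{\pm1\}$ and a graded algebra automorphism $g$ of $A$ with $g^2=1$. Let $\vartheta$ be the monoidal automorphism of $\NB_t(A)$ that acts on $A$ by $g$, multiplies the dot and the crossing by $\lambda$, and multiplies the cup and the cap by $\mu$. Let $\NB_t(A)^{g,\lambda,\mu}$ be the same category with the new strict tensor product
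\begin{equation}\label{twist}
f\star^\vartheta h=f\star\vartheta^n(h)\qquad\text{for }f\colon B^n\to B^m.
\end{equation}
This is an instance of the graded twisting of \cite{BNY}.

\begin{alphatheorem}\label{C}
Suppose that $\chr\kk\neq2$. Each $\NB_t(A)^{g,\lambda,\mu}$ is a categorification of $\UA$, and every categorification of $\UA$ over $\kk$ is isomorphic to one of these as a graded monoidal category. The signs $\lambda,\mu$ and the isomorphism class of $(A,g)$ are uniquely determined.
\end{alphatheorem}

Thus $\End(\one)$ always contains the algebra of dotted bubbles. There are exactly four categorifications in which it is no larger, namely $\NB_t(\kk)$ and its three sign twists. In characteristic two the bubbles can be dispensed with.

\begin{alphatheorem}\label{D}
A categorification of $\UA$ with $\End(\one)=\kk$ exists if and only if $\chr\kk=2$. It is then unique up to isomorphism, being the quotient of $\NB_t(\kk)$ by the bubbles of positive degree.
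\end{alphatheorem}

Theorem~\ref{C} is a reconstruction theorem in the tradition of Kazhdan and Wenzl \cite{KW}, for a category that is neither semisimple nor assumed to be pivotal. Its closest precedent is Cautis's rigidity theorem for categorical Kac--Moody actions \cite{Cau}, from which we take the idea of building the dot out of a degree two endomorphism of $\one$. Cautis assumes that a suitably non-degenerate such endomorphism is given, whereas here its existence is proved. Barbier and Schelstraete \cite{BS} reprove the nil-Brauer basis theorem by rewriting theory, and they classify certain categories that are presented by a dot, a crossing, a cup and a cap. In our setting, the existence of such a presentation is part of the conclusion.

The examples in \S\ref{sharp} show that (C3) cannot be omitted, and that freeness in (C2) cannot be weakened to an equality of graded dimensions. We do not classify the categorifications in characteristic two with $\End(\one)\ne\kk$, and we do not treat higher rank.

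\medskip
\noindent\emph{General conventions.}
We fix $t\in\{0,1\}$ and put $[n]=(q^n-q^{-n})/(q-q^{-1})$. A graded $\kk$-algebra is \emph{connected} if it is $\N$-graded, with finite-dimensional components and with $\kk$ in degree zero. The graded Karoubi envelope $\Kar(\C)$ is formed by adjoining finite direct sums, images of degree zero idempotents, and shifts satisfying $\Hom(q^aX,q^bY)_d=\Hom(X,Y)_{d+a-b}$. Isomorphisms in it have degree zero, and $K_0(\C)$ is its split Grothendieck ring. It is contravariantly equivalent to the category of projective modules used in \cite{BWW2}, by an equivalence that inverts $q$.

Composition is written as juxtaposition, and $1_n$ is the identity of $B^n$. For a morphism $f$ we put $f_i=1_{i-1}\star f\star1_j$, with $j$ determined by the context. An element $z\in\End(\one)$ acts on morphisms by $f\mapsto f\star z$, and we write $z^L=z\star1_1$ and $z^R=1_1\star z$.

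\section{The nil-Brauer category over the integers}

In this section we fix notation, state the results that we quote from \cite{BWW1,BWW2}, and check that the basis theorem holds over $\Z$.

\subsection{The icanonical basis and the bilinear form}
The algebra $\UA$ has the $\Z[q,q^{-1}]$-basis defined by $b^{(0)}=1$ and
\begin{equation}\label{rec}
b\,b^{(n)}=[n+1]b^{(n+1)}+\delta_{n\equiv t}[n]b^{(n-1)},
\end{equation}
where $\delta_{n\equiv t}$ is $1$ if $n\equiv t\pmod2$ and $0$ otherwise. So $[n]!\,b^{(n)}$ is a monic polynomial in $b$ over $\Z[q,q^{-1}]$. Let $\cro(\nu)$ be the number of crossing pairs in a perfect matching $\nu$ of $\{1,\dots,2N\}$. By \cite[\S\S2.3--2.4]{BWW2}, we have $\langle b^m,b^n\rangle=0$ if $m+n$ is odd, and
\begin{align}
\langle b^m,b^n\rangle&=\frac{\sum_\nu q^{-2\cro(\nu)}}{(1-q^2)^N}=q^{-N(N-1)}+\text{higher terms}\qquad(m+n=2N),\label{form}\\
\langle1,b^{(2k)}\rangle&=\frac{q^{k(2k-1+2t)}}{(1-q^4)(1-q^8)\cdots(1-q^{4k})}.\label{unitform}
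\end{align}
For $N=1$ the series \eqref{form} is $1+q^2+\cdots$, and for $N=2$ it is $q^{-2}+4+\cdots$.

\subsection{Definition and quoted results}

\begin{definition}
The category $\NB_t(R)$ is the strict graded $R$-linear monoidal category generated by an object $B$, a dot $x\colon B\to B$ of degree $2$, a crossing $\tau\colon B^2\to B^2$ of degree $-2$, and a cup $\cu\colon\one\to B^2$ and a cap $\ca\colon B^2\to\one$ of degree $0$. With $e=\cu\ca$, the relations are
\begin{gather}
\tau^2=0,\qquad\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2,\qquad\ca\cu=t,\qquad\ca_1\cu_2=1=\ca_2\cu_1,\label{rel1}\\
\ca\tau=0,\qquad\ca_1\tau_2=\ca_2\tau_1,\qquad x_1\tau-\tau x_2=1-e,\qquad\ca x_1=-\ca x_2.\label{rel2}
\end{gather}
\end{definition}

We allow $R$ to be $\N$-graded. Note that $\NB_t(R)=\NB_t(\Z)\otimes R$. Bending strings with cups and caps gives $\tau_2\cu_1=\tau_1\cu_2$, $\tau\cu=0$, $x_1\cu=-x_2\cu$ and $\tau x_1-x_2\tau=1-e$. In particular, undotted diagrams are invariant under planar isotopy. By induction on $n$,
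\begin{equation}\label{slide}
\tau x_1^n-x_2^n\tau=\sum_{i+j=n-1}x_2^i(1-e)x_1^j.
\end{equation}
Define the bubbles $\beta_r=\ca x_1^r\cu$ and the series $\OO(u)=1-2(-1)^t\sum_{r\ge1}\beta_r(-u)^{-r}$. A diagram is \emph{reduced} if it has no closed strings, no self-crossings, and no two strings that cross twice. Let $J_n\subseteq\End(B^n)$ be the ideal spanned by the morphisms that factor through some $B^k$ with $k<n$, and let $\mathrm{NH}_n$ be the nil-Hecke ring. Put
\[
w_n=\tau_1(\tau_2\tau_1)\cdots(\tau_{n-1}\cdots\tau_1),\qquad
x^\rho=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},\qquad
\e_n=x^\rho w_n.
\]
We use the following results, valid over any field of characteristic different from two.
\begin{itemize}
\item[(Q1)] \cite[Th.~5.1, Cor.~5.4]{BWW1} The algebra $\End(\one)$ is polynomial on $\beta_1,\beta_3,\dots$. A basis of $\Hom(B^n,B^m)$ over it is obtained by choosing one reduced diagram for each matching, and placing any number of dots at one chosen point of each string.
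\item[(Q2)] \cite[Th.~2.5]{BWW1} We have $\OO(u)\OO(-u)=1$ and $\OO(u)^L=\big(\frac{u-x}{u+x}\big)^2\OO(u)^R$.
\item[(Q3)] \cite[\S5.2]{BWW2} The quotient $\End(B^n)/J_n$ is $\mathrm{NH}_n\otimes\End(\one)$.
\item[(Q4)] \cite[Ths.~A and B, \S4.4]{BWW2} The element $\e_n$ is an idempotent, and there is an algebra isomorphism $K_0(\NB_t)\cong\UA$ taking $q^{-\binom n2}[(B^n,\e_n)]$ to $b^{(n)}$.
\end{itemize}

\subsection{Relations among bubbles}
The proofs of (Q1) and (Q2) use the series $\OO(u)$, which is trivial modulo two. The next lemma is the integral substitute.

\begin{lemma}\label{bubbles}
In $\NB_t(\Z)$, each $\beta_r$ lies in the ring $\Gamma$ generated by $\beta_1,\beta_3,\dots$. Each $\beta_r^L$ is a polynomial in $x$ and the $\beta_j^R$, with integer coefficients.
\end{lemma}

\begin{proof}
Close up \eqref{slide} for $n=2r+1\geq3$ with a cup and a cap. The result is
$(1-2t)\beta_{2r}=\sum_{0<j<2r}(-1)^j\beta_j\beta_{2r-j}$. As $1-2t=\pm1$, this proves the first assertion.

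Consider the curls $l_n=\ca_1\tau_2x_2^n\cu_1$ and $r_n=\ca_1\tau_2x_2^n\cu_2$. By \eqref{slide},
\[
l_n=\sum_{i+j=n-1}x^i\big((-1)^j\beta_j^L-(-x)^j\big),\qquad
r_n=\sum_{i+j=n-1}x^i\big((-x)^j-\beta_j^R\big).
\]
We also have $\ca_1\tau_2x_3^{m+1}\tau_2\cu_1=\ca_2\tau_1x_3^{m+1}\tau_1\cu_2=0$. Expanding $x_3^{m+1}\tau_2$ by \eqref{slide} turns this into
\[
\sum_{i+j=m}\big(l_j-(-1)^mr_j\big)x^i=0.
\]
By induction on $m$, each $l_m$ is a polynomial in $x$ and the $\beta_j^R$. Since $\beta_r^L$ occurs in $l_{r+1}$ with coefficient $\pm1$, another induction gives the second assertion.
\end{proof}

\subsection{The basis theorem}
Bending the lower endpoints up on the left gives a $\Gamma$-linear bijection $\Hom(B^n,B^m)\cong\Hom(\one,B^{m+n})$. Two undotted reduced diagrams with the same matching $\nu$ differ by isotopy and braid moves, so they define the same morphism $d_\nu\colon\one\to B^{2N}$. Writing $s_i$ for the transposition $(i\ \,i{+}1)$, we have
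\begin{equation}\label{taud}
\tau_id_\nu=\begin{cases}d_{s_i\nu}&\text{if the strings ending at $i$ and $i+1$ are disjoint,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the second case $d_\nu$ can be drawn with $\cu_i$ or $\tau_i$ at the top. The \emph{standard diagrams} are the morphisms $p\,d_\nu$, where $p$ is a monomial in the dots at the left endpoints of the strings of $\nu$. We use the same name for their images in $\Hom(B^n,B^m)$. Let $\mathcal F_k$ be the $\Gamma$-span of all diagrams with at most $k$ crossings.

\begin{theorem}\label{basis}
In $\NB_t(\Z)$, the ring $\End(\one)=\Gamma$ is polynomial on $\beta_1,\beta_3,\dots$, and the standard diagrams with at most $k$ crossings form a $\Gamma$-basis of $\mathcal F_k$. Consequently $\Hom(B^n,B^m)$ is free over $\Gamma$ of graded rank $\langle b^m,b^n\rangle$.
\end{theorem}

\begin{proof}
Linear independence follows from (Q1) over $\Q$. We prove spanning by induction on $k$. Modulo $\mathcal F_{k-1}$, dots slide along the strings of a diagram with $k$ crossings, up to sign. By a second induction on the length of a word in the generators, it is enough to straighten a generator applied to $p\,d_\nu$. Dots and cups present no difficulty, and crossings are handled by \eqref{taud}.

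Consider $\ca_ip\,d_\nu$. If $\nu$ joins $i$ to $i+1$, we obtain a bubble next to the top boundary, and Lemma~\ref{bubbles} moves it to the right. Otherwise we slide the dots away from $i$ and $i+1$. It remains to show that $\ca_id_\nu$ is zero or a reduced diagram with $\cro(\nu)$ crossings, which we do by induction on $N$.

Choose a string $\{a,a'\}$ of $\nu$ with $a'-a>0$ minimal. Every string ending between $a$ and $a'$ crosses it. So $d_\nu=s\,d_{\nu'}$, where $s=\tau_{a'-1}\cdots\tau_{a+1}\cu_a$ is a single cup crossing some vertical strings. There are three cases.
\begin{itemize}
\item If $i,i+1\notin[a,a']$, the cap commutes past $s$.
\item If $i,i+1\in[a,a']$, then $\ca_is$ contains an undotted curl or double crossing, and it vanishes.
\item In the remaining case $\ca_is$ is isotopic to a product of crossings.
\end{itemize}
In each case we conclude by \eqref{taud} and induction.
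\end{proof}

In particular, morphism spaces over $\Z$ are torsion-free, so (Q2) holds over $\Z$. Since $\big(\frac{u-x}{u+x}\big)^2=1-\frac{4ux}{(u+x)^2}$, dividing by two gives
\begin{equation}\label{bslide}
\beta_1^L-\beta_1^R=(4t-2)x,\qquad\beta_r^L-\beta_r^R\in2\End(B).
\end{equation}

\section{Primitive idempotents}

In this section we prove Theorems~\ref{A} and~\ref{B}. We work with the graded category $\NB_t(\Z)\otimes_\Gamma Z$, where $Z$ is any commutative $\N$-graded $\Gamma$-algebra. The choice $Z=\Gamma\otimes R$ gives $\NB_t(R)$. By Theorem~\ref{basis} and \eqref{form}, when $m+n=2N$,
\begin{equation}\label{lowest}
\begin{gathered}
\Hom(B^n,B^m)\text{ vanishes in degrees below }-N(N-1),\\
\text{and in that degree it is free of rank one over }Z_0.
\end{gathered}
\end{equation}

\subsection{A degree bound}
We recall three standard facts about $\mathrm{NH}_n$; see \cite{KLMS}. It acts faithfully on the polynomial ring, it is the full endomorphism ring of that module over the symmetric polynomials, and $w_nx^\rho w_n=w_n$. It is generated by $w_n$ as a two-sided ideal.

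The natural map $\mathrm{NH}_n\otimes\Gamma\to\End(B^n)/J_n$ over $\Z$ is surjective by Theorem~\ref{basis} and injective by (Q3). Hence (Q3) holds for every $Z$. The relation $w_nx^\rho w_n=w_n$ holds over $\Q$ by (Q3) and \eqref{lowest}, hence also over $\Z$. So $\e_n$ is an idempotent, and we define $P(n)=q^{-\binom n2}(B^n,\e_n)$.

\begin{lemma}\label{bound}
The space $\Hom(P(n),P(m))$ vanishes in degrees below $(m-n)^2/4$, and $\End(P(n))_0=Z_0$.
\end{lemma}

\begin{proof}
We may assume that $m=N+k$ and $n=N-k$. A morphism $P(n)\to P(m)$ of degree $d$ is an element $f\in\e_m\Hom(B^n,B^m)\e_n$ of degree $d-\binom n2+\binom m2$. The map $f\mapsto w_mf$ is injective, because $x^\rho w_mf=f$. The degree of $w_mf$ is
\[
d-\tbinom n2-\tbinom m2=d-k^2-N(N-1).
\]
So \eqref{lowest} forces $d\geq k^2$ if $f\neq0$. When $k=d=0$, the map embeds $\End(P(n))_0$ in the free module $Z_0w_n$ and sends $\e_n$ to $w_n$.
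\end{proof}

\subsection{Identification of the Grothendieck ring}

\begin{lemma}\label{KS}
Let $R$ be a commutative ring, and let $P(n)$ $(n\ge0)$ be objects in the Karoubi envelope of a graded $R$-linear category. Suppose that $\Hom(P(n),P(m))$ is zero in negative degrees and is $\delta_{m,n}R$ in degree zero. Then any summand of a finite sum of shifts of the $P(n)$ is isomorphic to $\bigoplus M_{n,d}\otimes_Rq^dP(n)$, for finitely generated projective $R$-modules $M_{n,d}$ that are unique up to isomorphism.
\end{lemma}

\begin{proof}
The degree zero endomorphism ring of such a sum is block triangular. It is therefore $S\oplus I$, where $S$ is a product of matrix rings over $R$ and $I$ is a nilpotent ideal. An idempotent $p$ is conjugate to its component $\bar p\in S$ by the unit $p\bar p+(1-p)(1-\bar p)$. This gives existence, and reduction modulo $I$ gives uniqueness.
\end{proof}

\begin{theorem}\label{general}
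Every object of $\Kar(\NB_t(\Z)\otimes_\Gamma Z)$ has a decomposition as in Lemma~\ref{KS}, with $R=Z_0$. Over $\Z$, the object $P(m)\star P(n)$ is the sum of shifts of the $P(k)$ prescribed by the expansion of $b^{(m)}b^{(n)}$ in the icanonical basis.
\end{theorem}

\begin{proof}
Since $w_n=w_n\e_n$ generates the unit ideal of $\mathrm{NH}_n$, the identity $1_n$ lies in the sum of $J_n$ and the ideal generated by $\e_n$. Thus $1_n$ factors through a finite sum of shifts of $P(n)$ and of the $B^k$ with $k<n$. By induction, $B^n$ is a summand of a finite sum of shifts of the $P(k)$. Lemmas~\ref{bound} and~\ref{KS} now give the first assertion.

Over $\Z$ the multiplicity modules of $P(m)\star P(n)$ are free. Their ranks can be computed over $\Q$, where they are given by (Q4).
\end{proof}

The second assertion is preserved by base change to any ring, so Theorems~\ref{A} and~\ref{B} follow. The same proof works for an $\N$-graded ring $R$, with $R_0$ in place of $R$ in the conclusions.

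\subsection{Character formulae}\label{chars}
In the situation of Lemma~\ref{KS} with $R$ a field, let $L_n(X)$ be the quotient of $\Hom(P(n),X)$ by the span of the composites $P(n)\to P(m)\to X$ whose first map has positive degree. This is an additive graded functor, and $\dim_qL_n(X)$ is the graded multiplicity of $P(n)$ in $X$. For $\NB_t(\kk)$, the $L_n$ are the simple heads of the indecomposable projective modules. The expansion of $b^m$ in \cite[\S2.5]{BWW2} therefore gives the following.

\begin{corollary}
Over every field, the $L_n$ are the irreducible graded $\NB_t$-modules up to shift, and
\[
\sum_{m\ge0}\dim_qL_n(B^m)\,\chi^m=[n]!\,\chi^n\prod_{\substack{1\le k\le n+1\\k\equiv t\ (\mathrm{mod}\ 2)}}\frac1{1-[k]^2\chi^2}.
\]
\end{corollary}

\section{Recovering the generators}\label{recover}

Now let $\C$ be any categorification of $\UA$, over a field $\kk$ of any characteristic. In this section we find a crossing and a dot in $\C$ and determine their relations. Let $\cu$ and $\ca$ be the unit and counit from (C1), and put $e=\cu\ca$ and $\delta=\ca\cu\in\kk$.

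\subsection{The crossing}
By (C2), the statement \eqref{lowest} holds in $\C$. Degree zero morphism spaces are finite-dimensional, so $\Kar(\C)$ is Krull--Schmidt and objects with the same class are isomorphic. Let $P(n)$ be the object of class $b^{(n)}$. By sesquilinearity,
\[
\dim_q\Hom(P(n),P(m))=\dim_qZ\cdot\langle b^{(m)},b^{(n)}\rangle.
\]
The same formula holds in $\NB_t(\kk)$, with its own $\End(\one)$, so the lowest terms agree in the two categories. Hence Lemma~\ref{bound} holds in $\C$, and the functors $L_n$ are defined.

We have $B^2\cong qP(2)\oplus q^{-1}P(2)\oplus\one^{\oplus t}$. Let $\tau$ and $\sigma$, of degrees $-2$ and $2$, be the two maps identifying the copies of $P(2)$. Then
\begin{equation}\label{homotopy}
\tau\sigma+\sigma\tau=1-p,\qquad\text{where $p$ is the projection onto }\one^{\oplus t}.
\end{equation}
By \eqref{lowest}, $\tau$ spans $\End(B^2)_{-2}$, and $\tau^2$, $\ca\tau$, $\tau\cu$ all vanish. Also $\cu$ and $\ca$ span the degree zero morphisms between $\one$ and $B^2$. So $\delta\ne0$ if and only if $t=1$.

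Rotation $\rot(f)=\ca_1f_2\cu_3$ is a degree-preserving linear automorphism of $\End(B^2)$. It interchanges $1$ and $e$. We have $\rot(\tau)=\eta\tau$ for some $\eta\in\kk^\times$, or equivalently $\ca_1\tau_2=\eta\,\ca_2\tau_1$.

\begin{lemma}\label{triangle}
Both $\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$ are non-zero. Hence they are proportional.
\end{lemma}

\begin{proof}
The map $p_i$ acts as zero on $L_n(B^n)$, since $P(n)$ is not a summand of $B^{n-2}$. By \eqref{homotopy}, the kernel of $\tau_i$ on $L_n(B^n)$ equals its image. Let $U=L_3(B^3)$, which has graded dimension $[3]!$. Each of $\tau_1,\tau_2$ gives an exact sequence
\[
0\to U_3\to U_1\to U_{-1}\to U_{-3}\to0
\]
of spaces of dimensions $1,2,2,1$. It suffices to show that the kernels of $\tau_1$ and $\tau_2$ are different lines, both in $U_1$ and in $U_{-1}$.

Suppose that the kernels in $U_1$ coincide. Then $f=\tau_1-a\tau_2$ kills $U_3$ for some $a\neq0$. Write $B^3$ as the sum of $U\otimes P(3)$ and shifts of $B$. The diagonal block of $f$ on the first summand is $L_3(f)\otimes1+\sum_jf^{(j)}\otimes r^{(j)}$, where the $r^{(j)}\in\End(P(3))$ have positive degree. Now
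\[
L_4(B^4)=U\otimes L_4(P(3)\star B),
\]
and the maps $r^{(j)}\star1_1$ kill the top degree of the second factor. Hence $f\star1_1$ kills a vector $v$ spanning the top degree of $L_4(B^4)$. In the same way $1_1\star f$ kills $v$. Therefore $\tau_1v=a\tau_2v=a^2\tau_3v$, and so $\tau_3\tau_1v=0$.

On the other hand $\sigma_iv=0$, so $\sigma_i\tau_iv=v$. Thus $\sigma_1\sigma_3\tau_3\tau_1v=v$, a contradiction.

If the kernels in $U_{-1}$ coincide, then for some $a\ne0$ the image of $\tau_1-a\tau_2$ has no component in $U_{-3}$. We apply the transposed argument, with $v$ replaced by a functional supported on the bottom degree of $L_4(B^4)$.
\end{proof}

\subsection{Endomorphisms of small degree}
Let $D=\End(B)_2$, which has dimension $\dim Z_2+1$. Define linear forms $c_1,c_2$ on $D$ by $\tau y_i\tau=c_i(y)\tau$.

\begin{lemma}\label{nondeg}
The forms $c_1,c_2$ are non-zero. Moreover, $\ker c_1=Z_2^L$ and $\ker c_2=Z_2^R$.
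\end{lemma}

\begin{proof}
We show that $c_2\ne0$; the mirror argument treats $c_1$.

Let $t=0$. By duality, $\sigma\cu=y_2\cu$ for some $y\in D$. Then \eqref{homotopy} gives $\cu=\tau y_2\cu=\tau y_2\tau y_2\cu$, so $c_2(y)\neq0$.

Let $t=1$, and let $\psi$ span $\Hom(\one,B^4)_{-2}$. By \eqref{rec},
\[
B^4\cong P(4)^{\oplus[4]!}\oplus P(2)^{\oplus[2](1+[3]^2)}\oplus\one.
\]
The lowest shifts of $P(4)$ and $P(2)$ here are $q^{-6}$ and $q^{-5}$. By \eqref{unitform}, morphisms from $\one$ to $P(4)$ and to $P(2)$ have degrees at least $10$ and $3$, respectively. So $\psi$ factors through the summand $q^{-5}P(2)$. Since $qP(2)$ is a summand of $B^2$, we obtain $\psi=\phi h$ with $h\in\Hom(\one,B^2)_4$ and $\phi\in\Hom(B^2,B^4)_{-6}$.

The last space is one-dimensional. By Lemma~\ref{triangle}, it is spanned by the morphism obtained from $\ca_3\tau_1\tau_2\tau_1\colon B^4\to B^2$ by bending its first two inputs up on the left. Undoing the bend in $\phi h\ne0$, we find that
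\[
0\neq\ca_3\tau_1\tau_2\tau_1(1_2\star h)=\tau y_2\tau,\qquad\text{where }y=\ca_2\tau_1(1_1\star h)\in D.
\]

Finally, $Z_2^R\subseteq\ker c_2$ and $Z_2^L\subseteq\ker c_1$, because $\tau^2=0$. The map $z\mapsto z^R$ is injective by (C2). The duality $y\mapsto\ca_1y_2\cu_2$ interchanges $z^L$ and $z^R$, so $z\mapsto z^L$ is injective too. Now compare dimensions.
\end{proof}

For $f\in\End(B^2)_0$, put $\Psi(f)=\tau_1f_2\tau_1\tau_2$. We have $\Psi(1)=0$. By \eqref{lowest}, both $\ca_2\tau_1\tau_2$ and $\tau_1\tau_2\tau_1\tau_2$ vanish. Together with Lemma~\ref{triangle}, this gives for $y\in D$
\begin{equation}\label{Psi}
\Psi(e)=\Psi(y_2\tau)=0,\qquad
\Psi(y_1\tau)=c_2(y)\tau_2\tau_1\tau_2,\qquad
\Psi(\tau y_2)=c_2(y)\tau_1\tau_2\tau_1.
\end{equation}

\begin{lemma}\label{W}
If $y\in D$ and $c_2(y)\ne0$, then
\[
\End(B^2)_0=\kk1\oplus\kk e\oplus\kk y_1\tau\oplus\kk y_2\tau\oplus(\tau\star Z_2).
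\]
\end{lemma}

\begin{proof}
By (C2), the left side has dimension $\dim Z_2+4$, and $z\mapsto\tau\star z$ is injective. So it is enough to show that the sum is direct. Suppose that
\[
a_0+a_1e+a_2y_1\tau+a_3y_2\tau+\tau\star z=0.
\]
Multiplying on the right by $\tau$ gives $a_0=0$. Applying $\Psi$, and noting that $\tau\star z=(z^R)_2\tau$, gives $a_2=0$. Multiplying on the left by $\tau$ gives $a_3=0$. Finally, the partial trace $f\mapsto\ca_1f_2\cu_1$ sends $e$ to $1_1$ and kills $\tau$, by degree. So $a_1=0$.
\end{proof}

\subsection{The relations}
We write $\equiv$ for congruence modulo $\kk1\oplus\kk e$ in $\End(B^2)_0$. Rotation preserves this congruence.

\begin{definition}
A \emph{dot} in $\C$ is an element $x\in D$ with $c_1(x)=1$, such that $\ca x_1=\epsilon\,\ca x_2$ and $x_1\tau\equiv\lambda\tau x_2$ for some $\epsilon,\lambda\in\kk^\times$.
\end{definition}

The condition $\ca x_1=\epsilon\,\ca x_2$ by itself implies that $x_2\cu=\epsilon x_1\cu$. It therefore gives
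\begin{equation}\label{rot}
\begin{aligned}
\rot(x_1\tau)&=\epsilon^{-1}\eta\,\tau x_1,&\rot(\tau x_1)&=\eta\,\tau x_2,\\
\rot(\tau x_2)&=\epsilon^{-1}\eta\,x_2\tau,&\rot(x_2\tau)&=\eta\,x_1\tau.
\end{aligned}
\end{equation}

\begin{lemma}\label{functor}
If $\C$ has a dot $x$, then there are signs $\lambda,\mu$ and a strict graded monoidal functor $F\colon\NB_t(\kk)^{1,\lambda,\mu}\to\C$ that fixes $B$ and sends the generating dot to $x$.
\end{lemma}

\begin{proof}
Multiplying on the left by $\tau$ determines the coefficient of $1$ in the congruence. So for some $\alpha\in\kk$,
\begin{equation}\label{ra}
x_1\tau-\lambda\tau x_2=1+\alpha e.
\end{equation}
Multiplying this on the right by $\tau$ gives $c_2(x)=-\lambda^{-1}$. Rotating it gives $\epsilon^{-1}\eta(\tau x_1-\lambda x_2\tau)=\alpha+e$. Right multiplication by $\tau$ now shows that $\alpha=\epsilon^{-1}\eta$. Thus
\begin{equation}\label{rb}
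\tau x_1-\lambda x_2\tau=1+\alpha^{-1}e.
\end{equation}
Rotating again gives $\eta(\tau x_2-\lambda x_1\tau)=\alpha^{-1}+e$. Multiplying by $\tau$ on either side, we get $-\eta\lambda=\alpha^{-1}=-\eta\lambda^{-1}$. Hence $\lambda^2=1$ and $\epsilon=-\lambda\eta^2$.

Composing \eqref{ra} and \eqref{rb} with the cap gives
\[
\ca x_1\tau=(1+\alpha\delta)\ca,\qquad-\lambda\,\ca x_2\tau=(1+\alpha^{-1}\delta)\ca.
\]
If $\delta=0$, comparing these shows that $\eta^2=1$. If $\delta\ne0$, composing them with the cup shows that $\alpha=\alpha^{-1}=-\delta^{-1}$. In both cases $\mu:=-\alpha$ is a sign, and $\eta=\lambda\mu$, $\epsilon=-\lambda$, $\delta=\mu t$. Applying $\Psi$ to \eqref{ra} gives the braid relation up to the sign $\lambda$. Altogether,
\begin{gather*}
\tau_1\tau_2\tau_1=\lambda\tau_2\tau_1\tau_2,\qquad\ca\cu=\mu t,\qquad\ca_1\tau_2=\lambda\mu\,\ca_2\tau_1,\\
x_1\tau-\lambda\tau x_2=1-\mu e,\qquad\ca x_1=-\lambda\,\ca x_2.
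\end{gather*}
Define $F$ by
\[
x_i\mapsto\lambda^{i-1}x_i,\qquad\tau_i\mapsto\lambda^{i-1}\tau_i,\qquad\cu_i\mapsto\mu^{i-1}\cu_i,\qquad\ca_i\mapsto\mu^i\ca_i.
\]
The relations just found say that $F$ respects all translates of \eqref{rel1} and \eqref{rel2}. It respects the interchange relations too, since these change subscripts by even amounts. So $F$ is a functor. It satisfies $F(f\star1_1)=F(f)\star1_1$ and $F(1_1\star\vartheta f)=1_1\star F(f)$, which means that it is monoidal for \eqref{twist}.
\end{proof}

\subsection{Existence of a dot}

\begin{lemma}\label{nobubble}
If $Z_2=0$, then $\C$ has a dot and $\chr\kk=2$.
\end{lemma}

\begin{proof}
Here $D=\kk x$, where we normalize so that $c_1(x)=1$. Put $c=c_2(x)$, which is non-zero. Both $\ca x_1$ and $\ca x_2$ span $\Hom(B^2,\one)_2$, so $\epsilon$ exists. By Lemma~\ref{W}, there are scalars $a,a',d,d'$ with
\[
\tau x_2\in(ax_1+a'x_2)\tau+c+\kk e,\qquad
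\tau x_1\in(dx_1+d'x_2)\tau+1+\kk e.
\]
The constant terms are found by multiplying on the right by $\tau$. We extract three equations.
\begin{itemize}
\item Multiplying the first formula on the left by $\tau$ gives $a+a'c+c=0$.
\item Rotating the first formula by \eqref{rot}, and comparing coefficients of $x_2\tau$, gives $ad'=1$.
\item Multiply the first formula on the right by $x_1\tau$ and the second by $x_2\tau$. The left sides agree, and $ex_i\tau\in\kk e$ by \eqref{lowest}. Comparing coefficients of $x_2\tau$ gives $a'=cd'+1$.
\end{itemize}
Hence $aa'=a+c=-a'c$, so $a(a')^2=a'(a+c)=0$. As $a\ne0$, we get $a'=0$, and $x$ is a dot.

The functor of Lemma~\ref{functor} sends $\beta_1$ into $Z_2=0$. So \eqref{bslide} gives $2x=0$.
\end{proof}

\begin{theorem}\label{dot}
If $\chr\kk\ne2$, then $\C$ has a dot.
\end{theorem}

\begin{proof}
For $z\in Z_2$, put $\ell(z)=c_1(z^R)=c_2(z^L)$.

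Suppose first that $\ell=0$. Then $Z_2^L=Z_2^R$ by Lemma~\ref{nondeg}, so the morphisms $f\star z$ with $z\in Z_2$ span a tensor ideal. The quotient satisfies (C1) and (C2), with $Z/(Z_2)$ in place of $Z$. The degree zero morphisms between the $P(n)$ are unchanged, so it satisfies (C3) by Lemma~\ref{KS}. This contradicts Lemma~\ref{nobubble}.

We may therefore choose $\theta\in Z_2$ with $\ell(\theta)=1$. An element $z\in Z_2$ can be placed in any of the four regions around the crossing:
\[
z_{\mathsf W}=z\star\tau,\qquad z_{\mathsf E}=\tau\star z,\qquad
z_{\mathsf N}=(1_1\star z\star1_1)\tau,\qquad z_{\mathsf S}=\tau(1_1\star z\star1_1).
\]
The map $\eta^{-1}\rot$ permutes these cyclically: $z_{\mathsf N}\mapsto z_{\mathsf W}\mapsto z_{\mathsf S}\mapsto z_{\mathsf E}\mapsto z_{\mathsf N}$.

If $k\in\ker\ell$, then $k^L=\bar k^R$ for a unique $\bar k\in Z_2$, by Lemma~\ref{nondeg}. Duality gives $k^R=\bar k^L$. Hence $\bar k\in\ker\ell$, and
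\begin{equation}\label{kslide}
k_{\mathsf W}=k_{\mathsf E},\qquad k_{\mathsf N}=k_{\mathsf S}=\bar k_{\mathsf E}.
\end{equation}
Apply Lemma~\ref{W} with $y=\theta^L$. It gives unique scalars $a,a',a''$ and a unique $k\in\ker\ell$ such that
\[
\theta_{\mathsf S}+a\theta_{\mathsf N}+a'\theta_{\mathsf W}+a''\theta_{\mathsf E}+k_{\mathsf E}\equiv0.
\]
The coefficient of $1$ in this expression is $a$, by left multiplication by $\tau$. It is also $1$, by right multiplication by $\tau$. So $a=1$. Rotating gives
\[
\theta_{\mathsf E}+\theta_{\mathsf W}+a'\theta_{\mathsf S}+a''\theta_{\mathsf N}+\bar k_{\mathsf E}\equiv0.
\]
Subtract $a'$ times the previous congruence and use Lemma~\ref{W} again. We find that $a'=a''=-\lambda$ for a sign $\lambda$, and that $\bar k=-\lambda k$.

By \eqref{kslide}, $k_{\mathsf N}+k_{\mathsf S}-\lambda(k_{\mathsf W}+k_{\mathsf E})=-4\lambda k_{\mathsf E}$. So after replacing $\theta$ by $\theta-\lambda k/4$, we have
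\begin{equation}\label{four}
\theta_{\mathsf N}+\theta_{\mathsf S}-\lambda(\theta_{\mathsf W}+\theta_{\mathsf E})\equiv0.
\end{equation}
Put $x=\theta^R-\lambda\theta^L$. Then $c_1(x)=1$ and $\ca x_1=-\lambda\,\ca x_2$, and $x_1\tau-\lambda\tau x_2$ is the left side of \eqref{four}. So $x$ is a dot.
\end{proof}

\section{Classification of categorifications}

In this section we show that the generators just found account for all morphisms of $\C$ up to the action of $Z$. We then determine $Z$, and deduce Theorems~\ref{C} and~\ref{D}. From now on $\Gamma$ denotes $\End(\one)$ in $\NB_t(\kk)$. The ideals $\Gamma_+$ and $Z_+$ are spanned by the elements of positive degree.

\subsection{One-sided tensor ideals}

\begin{lemma}\label{ideal}
Let $\kk$ be any field. Let $\mathcal I$ be a graded ideal of the category $\NB_t(\kk)$ that is stable under $f\mapsto1_1\star f$ and strictly contains $\NB_t(\kk)\star\Gamma_+$. Then $w_n\in\mathcal I$ for some $n$.
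\end{lemma}

\begin{proof}
We work modulo $\Gamma_+$. The ideal is stable under bending strings on the left. So it contains a non-zero element $f=\sum_\nu p_\nu d_\nu\colon\one\to B^{2N}$, written in terms of standard diagrams. Choose $\nu$ with $p_\nu\ne0$ and $\cro(\nu)$ maximal.

Suppose that a right endpoint $i$ of $\nu$ is followed by a left endpoint $i+1$. The two strings are then disjoint. By \eqref{taud} and Theorem~\ref{basis}, the matching $s_i\nu$ occurs in $\tau_if$, and it has maximal crossing number there. Repeating this step, we may assume that the left endpoints of $\nu$ are $1,\dots,N$. Bend these down on the left. We obtain $f\in\mathcal I\cap\End(B^N)$ whose image in $\mathrm{NH}_N\otimes\kk$ is non-zero.

This image acts non-trivially on some polynomial in $N$ variables. Let $H_n$ be the coinvariant algebra in $n$ variables, which has as a basis the monomials $x^\alpha$ with $\alpha_i<i$. For large $n$, it follows that $1_{n-N}\star f$ acts non-trivially on $H_n$. The map $\End(B^n)\to\End_\kk(H_n)$ is surjective and its target is simple. So its restriction to $\mathcal I\cap\End(B^n)$ is surjective as well. The target is non-zero in degree $-n(n-1)$, and $w_n$ spans $\End(B^n)$ in that degree.
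\end{proof}

\begin{theorem}\label{basisC}
Let $F$ be as in Lemma~\ref{functor}. The images under $F$ of the standard diagrams form a $Z$-basis of each morphism space of $\C$.
\end{theorem}

\begin{proof}
If $F(w_n)=0$, then $F$ kills $P(n)$. By Theorem~\ref{B}, the monic polynomial $[n]!\,b^{(n)}$ would then vanish at $[B]\in K_0(\C)$, contrary to (C3). So $F(w_n)\ne0$. Being of lowest degree, it does not lie in $\C\star Z_+$.

Apply Lemma~\ref{ideal} to $\mathcal I=F^{-1}(\C\star Z_+)$. This ideal is stable under $f\mapsto1_1\star f$, because $\vartheta$ acts by a scalar on each homogeneous morphism. We conclude that $\mathcal I=\NB_t(\kk)\star\Gamma_+$. So the images of the standard diagrams are linearly independent modulo $Z_+$. By (C2) and Theorem~\ref{basis}, they form a basis modulo $Z_+$. They are therefore a basis of the free module, by the graded Nakayama lemma.
\end{proof}

\subsection{Endomorphisms of the unit object}
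Assume in this subsection that $\chr\kk\neq2$. Let $\Lambda$ be the Hopf algebra of symmetric functions in variables $y_1,y_2,\dots$ of degree two. Let $\Omega$ be the Hopf subalgebra generated by the coefficients of the group-like series
\[
Q(u)=\prod_i\frac{u+y_i}{u-y_i}.
\]
It is polynomial on the odd coefficients, and it is presented by the relation $Q(u)Q(-u)=1$; see \cite[\S3.3]{BWW2}. By (Q1) and (Q2), there is an algebra isomorphism
\[
j\colon\Omega\to\Gamma,\qquad Q(u)\mapsto\OO(u)^{-1/2}.
\]
All square roots here have constant term $1$. The next lemma is a version of Pragacz's cancellation criterion \cite{Pra}.

\begin{lemma}\label{cancel}
If $f\in\Lambda$ satisfies $f(v,-v,y_1,y_2,\dots)=f(y_1,y_2,\dots)$, then $f\in\Omega$.
\end{lemma}

\begin{proof}
View $f$ as a polynomial in the coefficients of $G(u)=\prod_i(1+y_iu^{-1})$. By hypothesis, $f(GG')=f(G)$ whenever $G'=\prod_i(1-v_i^2u^{-2})$. The elementary symmetric functions of the $v_i^2$ are algebraically independent. So this identity holds for every series $G'$ in $u^{-2}$ with constant term $1$. Taking $G'=(G(u)G(-u))^{-1/2}$ gives $f(G)=f(Q^{1/2})\in\Omega$.
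\end{proof}

\begin{theorem}\label{Z}
Let $A=\{z\in Z:z\star1_2=1_2\star z\}$. The map $\Gamma\otimes A\to Z$, $p\otimes a\mapsto F(p)a$, is an isomorphism. There is a graded algebra automorphism $g$ of $A$ such that $g^2=1$ and $a^R=g(a)^L$ for all $a\in A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{basisC}, $\End(B)$ is a polynomial ring in $x$ over $Z^R$. So we can move an element $z\in Z$ past $n$ strings, one at a time. This expresses $z\star1_n$ as a polynomial $\Phi_n(z)$ in the dots $y_i=F(x_i)$, with coefficients in $Z$ acting on the right. The polynomial is unique, again by Theorem~\ref{basisC}. We take $n$ to be even.

Since $z\star1_n$ commutes with the crossings, comparing the terms with one crossing shows that $\Phi_n(z)$ is symmetric. Since $(z\star1_{n+2})\cu_1=\cu_1(z\star1_n)$, we have
\[
\Phi_{n+2}(z)(v,-v,y_1,\dots,y_n)=\Phi_n(z)(y_1,\dots,y_n).
\]
By Lemma~\ref{cancel}, the $\Phi_n$ define an algebra homomorphism $\Phi\colon Z\to\Omega\otimes Z$. It is counital because $\Phi_0$ is the identity. It is coassociative because moving $z$ past $m$ strings and then past $n$ strings is the same as moving it past $m+n$ strings. So $Z$ is a left $\Omega$-comodule algebra, and its coinvariants are $A$.

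By (Q2), $\Phi(F\OO(u))=Q(u)^{-2}\otimes F\OO(u)$. Therefore $Fj\colon\Omega\to Z$ is a homomorphism of comodule algebras, and it makes $Z$ a Hopf module over $\Omega$. The fundamental theorem of Hopf modules \cite[Th.~4.1.1]{Swe} says that a Hopf module is the tensor product of the Hopf algebra with its coinvariants. This proves the first assertion.

For $a\in A$, write $a^L=\sum_rx^r(a^{(r)})^R$. Then
\[
1_2\star a=a\star1_2=\sum_rx_1^r\big(1_1\star(a^{(r)})^L\big).
\]
Comparing powers of $x_1$ shows that $a^{(r)}=0$ for $r>0$, and that $a^R=(a^{(0)})^L$. Put $g(a)=a^{(0)}$. Then $a^L=g(a)^R$ and $a^R=g(a)^L$. It follows that $g$ preserves $A$, is multiplicative, and satisfies $g^2=1$.
\end{proof}

\subsection{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem~\ref{C}]
The category $\NB_t(A)^{g,\lambda,\mu}$ satisfies (C1), with unit $\cu$ and counit $\mu\ca$. It satisfies (C2) by Theorem~\ref{basis}. Twisting changes neither the underlying category nor the products $[B^m][B^n]=[B^{m+n}]$. So (C3) follows from Theorem~\ref{general}.

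Conversely, let $\C$ be a categorification. Theorem~\ref{dot} and Lemma~\ref{functor} provide $\lambda$, $\mu$ and $F$, and Theorem~\ref{Z} provides $(A,g)$. Define a functor
\[
\widetilde F\colon\NB_t(\kk)\otimes A\to\C,\qquad f\otimes a\mapsto a\star F(f).
\]
It commutes with $-\star1_1$. It also satisfies
\[
1_1\star\widetilde F(f\otimes a)=g(a)\star F(1_1\star\vartheta f)=\widetilde F\big((1_1\star\vartheta f)\otimes g(a)\big).
\]
So it is a strict monoidal functor $\NB_t(A)^{g,\lambda,\mu}\to\C$. It is bijective on morphisms by Theorems~\ref{basisC} and~\ref{Z}.

Finally, the data are intrinsic. In $\NB_t(A)^{g,\lambda,\mu}$, the description in Theorem~\ref{Z} recovers $(A,g)$. The sign $\lambda$ is the ratio of $\tau_1\tau_2\tau_1$ to $\tau_2\tau_1\tau_2$, and $\lambda\mu$ is the eigenvalue of rotation on $\End(B^2)_{-2}$. Neither depends on how $\tau$, $\cu$ and $\ca$ are normalized.
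\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose that $\chr\kk=2$. By \eqref{bslide}, $\NB_t(\kk)\star\Gamma_+$ is a tensor ideal. The quotient $\NB_t(\Z)\otimes_{\End(\one)}\kk$ is a categorification by Theorems~\ref{basis} and~\ref{general}.

Conversely, let $\C$ be a categorification with $Z=\kk$. By Lemma~\ref{nobubble}, $\chr\kk=2$ and $\C$ has a dot. The signs $\lambda,\mu$ are trivial. The functor $F$ kills $\Gamma_+$, and the induced functor on the quotient is an isomorphism by Theorem~\ref{basisC}.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sharp}
We continue to assume that $\chr\kk\ne2$.

\begin{example}
Filter $\NB_t(\kk)$ by the number of crossings. By Theorem~\ref{basis}, the associated graded monoidal category satisfies (C1) and (C2). In it, $\tau y_1\tau=0$ for all $y\in\End(B)$, because every endomorphism of $B^2$ has filtration degree at most one. So Lemma~\ref{nondeg} fails, and (C3) cannot be omitted from Theorem~\ref{C}.
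\end{example}

\begin{example}
Let $t=1$. By \eqref{rec}, the $b^{(n)}$ with $n\geq2$ span an ideal of $\UA$. So the morphisms that factor through sums of shifts of these $P(n)$ form a tensor ideal $\mathcal J$ of $\NB_1(\kk)$. In the quotient $\mathbf Q$, each $B^n$ is isomorphic to $\one$ or $B$. Hence $\mathbf Q$ has no morphisms of negative degree.

Let $\C$ be the monoidal category whose morphisms are the pairs $(f,h)$, with $f$ in $\NB_1(\kk)$ and $h$ in $\mathbf Q$, such that the image $\bar f$ of $f$ in $\mathbf Q$ is the degree zero component of $h$. Its morphism spaces have the same graded dimensions as those of $\NB_1(\kk)$. The cup, the cap, and the maps decomposing each $B^n$ into indecomposables either have degree zero or lie in $\mathcal J$. They therefore lift to $\C$ by $f\mapsto(f,\bar f)$. So $\C$ satisfies (C1), and it satisfies (C3) by Lemma~\ref{KS}.

However, $\beta_1\notin\mathcal J$ by \eqref{unitform}, while $(\tau,0)\star(0,\bar\beta_1)=0$. Thus $\C$ is not one of the categories in Theorem~\ref{C}. The freeness in (C2) cannot be replaced by a condition on graded dimensions.
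\end{example}

\begin{thebibliography}{BWW3}

\bibitem[BS]{BS}
S.~Barbier and L.~Schelstraete, \emph{Monoidal Gr\"obner systems and categories of affine Brauer type}, arXiv:2609.25159.

\bibitem[BeW]{BeW}
C.~Berman and W.~Wang, \emph{Formulae of $\imath$-divided powers in $\mathbf U_q(\mathfrak{sl}_2)$}, arXiv:1703.00602.

\bibitem[BNY]{BNY}
J.~Bichon, S.~Neshveyev and M.~Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, Ann. Inst. Fourier \textbf{66} (2016), 2299--2338.

\bibitem[BBE]{BBE}
E.~Bodish, J.~Brundan and B.~Elias, \emph{Cyclotomic nil-Brauer and singular Soergel bimodules of type D}, arXiv:2410.15167.

\bibitem[BSW]{BSW}
J.~Brundan, A.~Savage and B.~Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.

\bibitem[BWW1]{BWW1}
J.~Brundan, W.~Wang and B.~Webster, \emph{The nil-Brauer category}, Ann. Represent. Theory \textbf{1} (2024), 21--58.

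\bibitem[BWW2]{BWW2}
J.~Brundan, W.~Wang and B.~Webster, \emph{Nil-Brauer categorifies the split iquantum group of rank one}, arXiv:2305.05877.

\bibitem[BWW3]{BWW3}
J.~Brundan, W.~Wang and B.~Webster, \emph{Categorification of quasi-split iquantum groups}, arXiv:2505.22929.

\bibitem[Cau]{Cau}
S.~Cautis, \emph{Rigidity in higher representation theory}, arXiv:1409.0827.

\bibitem[KW]{KW}
D.~Kazhdan and H.~Wenzl, \emph{Reconstructing monoidal categories}, I.~M.~Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 2, Amer. Math. Soc., 1993, 111--136.

\bibitem[KLMS]{KLMS}
M.~Khovanov, A.~Lauda, M.~Mackaay and M.~Sto\v si\'c, \emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. \textbf{219} (2012), no.~1029.

\bibitem[Pra]{Pra}
P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Topics in Invariant Theory, Lecture Notes in Math. \textbf{1478}, Springer, 1991, 130--191.

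\bibitem[Swe]{Swe}
M.~Sweedler, \emph{Hopf Algebras}, W.~A.~Benjamin, 1969.

\end{thebibliography}

\end{document}
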